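\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\AN}{\mathcal{A}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Eells--Sampson without convex functions]{Expanding vector fields and the Eells--Sampson theorem without convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the harmonic map heat flow between closed manifolds exists for all time and subconverges, provided the universal cover of the target contains no compactly supported stationary $1$-varifold. This extends the theorem of J. Eells and J. Sampson, together with its generalizations by W. Ding and F. Lin and by J. Li and L. Sun, to targets whose coverings support no strictly convex function. As a consequence we settle the global existence problem for closed locally homogeneous $3$-manifolds: no flow into such a target blows up if and only if the target is aspherical. Finally, we construct a metric on $\rr^9$ which receives no nonconstant harmonic map from any closed manifold, and in which the flow nevertheless has a self-similar singularity.
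\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

Let $(M,g)$ be a closed Riemannian manifold of dimension $m$ and let $(N,h)$ be a complete Riemannian manifold, with universal cover $\tilde N$. All manifolds are connected. Given a smooth map $u_0:M\to N$, the harmonic map heat flow is the problem
\begin{equation}\label{flow}
\partial_t u=\tau(u),\qquad u(\cdot,0)=u_0,
\end{equation}
where $\tau(u)=\operatorname{tr}\nabla du$ is the tension field. It has a unique smooth solution on a maximal interval $[0,T)$, and the energy $E(u)=\frac12\int_M|du|^2$ does not increase along it. The basic question is to determine the targets for which $T=+\infty$ whatever $M$ and $u_0$ are, and for which the flow deforms $u_0$ to a harmonic map.

J. Eells and J. Sampson, \cite{ES}, proved that closed targets of non-positive sectional curvature have this property. In general, by the work of M. Struwe, \cite{St}, and of F. Lin and C. Wang, \cite{LW}, there are two obstructions. The first is elliptic and consists of the nonconstant harmonic maps $\sph^l\to N$, $l\geq2$. The second is parabolic and consists of the nonconstant \emph{quasi-harmonic spheres}, that is, of the smooth maps $w:\rr^k\to N$ with
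\begin{equation}\label{shrinker}
\tau(w)=\tfrac12\,x\cdot\nabla w
\end{equation}
and $\int|\nabla w|^2e^{-|x|^2/4}<+\infty$. These are the profiles of the singular solutions $w(x/\sqrt{-t})$.

A line of research opened by W. Ding and F. Lin, \cite{DL}, removes both obstructions by means of a strictly convex function on $\tilde N$. The strongest result in this direction is a recent one by J. Li and L. Sun, \cite{LS2}. They only ask that $\tilde N$ be \emph{convex supporting}, meaning that each compact subset has a neighborhood carrying a strictly convex function. We refer to Appendix \ref{app} for the intermediate steps. This leaves open the case of some very basic aspherical targets. Indeed, as we shall see, already the Heisenberg group is not convex supporting.

In this paper we dispense with convex functions. We say that a smooth vector field $X$ is \emph{expanding} on a subset $K$ of a Riemannian manifold if
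\[
\langle\nabla_vX,v\rangle>0\quad\text{for every nonzero tangent vector $v$ based in }K.
\]
Equivalently, the Lie derivative $L_X$ of the metric is positive definite on $K$. A manifold is \emph{expansion supporting} if each compact subset has an expanding vector field. This happens precisely when the manifold contains no nonzero stationary $1$-varifold with compact support; see Lemma \ref{lem-varifold}.

\begin{theorem}\label{main}
Let $(N,h)$ be a complete Riemannian manifold whose universal cover is expansion supporting, and let $(M,g)$ be closed. Assume that the maximal solution $u$ of \eqref{flow} takes values in a compact set $K\subset N$, as is always the case if $N$ is closed. Then $T=+\infty$ and, for every $\delta>0$,
\[
\sup_{M\times[\delta,+\infty)}|du|\leq C,
\]
where $C$ depends only on $M$, $N$, $K$, $\delta$ and an upper bound for $E(u_0)$. Moreover, along some sequence $t_j\to+\infty$, the maps $u(\cdot,t_j)$ converge smoothly to a harmonic map homotopic to $u_0$.
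\end{theorem}

The gradient of a strictly convex function is expanding, so that convex supporting manifolds are expansion supporting. The following example shows what is gained by allowing fields which are not gradients. Let $\Nil$ be $\rr^3$ with the metric
\begin{equation}\label{nil}
h=dx^2+dy^2+\vartheta^2,\qquad\vartheta=dz-\tfrac12(x\,dy-y\,dx).
\end{equation}
The field $X=x\partial_x+y\partial_y+2z\partial_z$ satisfies $L_Xh=2dx^2+2dy^2+4\vartheta^2$ and is therefore expanding everywhere. On the other hand, by Proposition \ref{prop-nil}, no large ball of $\Nil$ carries a strictly convex function. For locally homogeneous targets of dimension three we obtain a complete answer.

\begin{theorem}\label{th-three}
Let $(N,h)$ be a closed, locally homogeneous Riemannian $3$-manifold. If $N$ is aspherical, the conclusions of Theorem \ref{main} hold for every closed $M$ and every $u_0$. If $N$ is not aspherical, some solution of \eqref{flow} with $M=\sph^3$ blows up in finite time.
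\end{theorem}

The first assertion covers every left-invariant metric on $\Nil$, $\mathrm{Sol}$, $\widetilde{\mathrm{E}}(2)$ and $\widetilde{\mathrm{SL}}_2(\rr)$. The second one follows from a known theorem of Y. Chen and W. Ding, \cite{CD}.

Under the assumption of Theorem \ref{main}, every harmonic map from a closed manifold into $\tilde N$ is constant. One may ask whether this elliptic property alone rules out the parabolic obstruction. It does not, even in the presence of a smooth convex exhaustion function.

\begin{theorem}\label{th-example}
There is a smooth metric $h$ on $\rr^9$, Euclidean outside a compact set, such that:
\begin{enumerate}
\item[(a)] the squared distance from the origin is smooth and convex;
\item[(b)] every harmonic map from a closed Riemannian manifold, of any dimension, into $(\rr^9,h)$ is constant;
\item[(c)] there is a nonconstant quasi-harmonic sphere $w:\rr^3\to(\rr^9,h)$ with relatively compact range.
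\end{enumerate}
\end{theorem}

Let us describe the proof of Theorem \ref{main}. An integration by parts shows that a solution of \eqref{shrinker} is constant once its lift is confined to a compact subset of $\tilde N$. The difficulty is to obtain this confinement, since we have no control on the vector fields as the compact subset grows. To this end we consider ancient solutions of the flow whose entropy is almost the least possible. If there are no harmonic spheres, their blow-downs produce a self-similar solution which is smooth up to the singular time, except at one point. The range of its lift is then the image of a compact hemisphere in space-time.

This is a form of dimension reduction, in the spirit of B. White, \cite{Wh1}, and of Lin and Wang, \cite{LW}. The extraction of harmonic $2$-spheres is adapted from Lin, \cite{Li}. Theorem \ref{th-example} uses the gluing of metrics with convex distance spheres due to S. Pigola and G. Veronelli, \cite{PV}.

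\section{Expanding vector fields}

We begin with the geometric meaning of our assumption. By a \emph{stationary $1$-varifold} we mean a positive Radon measure $\nu$ on the unit tangent bundle such that $\int\langle\nabla_vX,v\rangle\,d\nu(v)=0$ for every compactly supported smooth field $X$. Closed geodesics and balanced geodesic nets are examples. White, \cite{Wh2}, showed that the absence of stationary varifolds in a compact region is equivalent to a linear isoperimetric inequality. The next lemma is a standard duality argument, and is not used in the sequel.

\begin{lemma}\label{lem-varifold}
A Riemannian manifold is expansion supporting if and only if it contains no nonzero stationary $1$-varifold with compact support.
\end{lemma}

\begin{proof}
An expanding field on a compact set $K$ clearly excludes such varifolds over $K$. Suppose that $K$ has no expanding field, and let $SK$ be the compact set of unit vectors based in $K$. The functions $v\mapsto\langle\nabla_vX,v\rangle$ form a linear subspace of $C^0(SK)$ which misses the open cone of positive functions. By the Hahn--Banach and Riesz theorems, some nonzero positive measure on $SK$ annihilates this subspace.
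\end{proof}

Expanding fields enter the theory of harmonic maps through the following variant of a classical observation of W. Gordon, \cite{Go}.

\begin{lemma}\label{lem-bounded}
Let $P$ be a complete Riemannian manifold and let $\phi\in C^\infty(P)$ satisfy $\int_Pe^{-\phi}<+\infty$. Let $w$ be a smooth map from $P$ into an expansion supporting manifold, with relatively compact range and with $\tau(w)=dw(\nabla\phi)$. Then $w$ is constant.
\end{lemma}

\begin{proof}
Let $X$ be expanding on the closure of the range, and consider the $1$-form $\xi=\langle X\circ w,dw\rangle$. By compactness there are $c,C>0$ such that $|\xi|\leq C|dw|$ and, in an orthonormal frame $\{e_j\}$,
\[
e^{\phi}\dive(e^{-\phi}\xi)=\sum_j\langle\nabla_{dw(e_j)}X,dw(e_j)\rangle\geq c|dw|^2.
\]
Multiply by $\eta^2e^{-\phi}$, where $\eta$ is Lipschitz with compact support, integrate by parts and apply the Cauchy--Schwarz inequality. This gives
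\[
\int_P\eta^2|dw|^2e^{-\phi}\leq\frac{4C^2}{c^2}\int_P|d\eta|^2e^{-\phi}.
\]
We conclude by letting $\eta\nearrow1$ with $\sup|d\eta|\to0$.
\end{proof}

We now turn to examples. Note that no convexity is required of the fiber metrics in the next statement.

\begin{lemma}\label{lem-fibered}
Let $(B,g_B)$ be expansion supporting and let $\{g_b\}_{b\in B}$ be a smooth family of metrics on a manifold $F$. Assume that one vector field $Y$ on $F$ is everywhere expanding for every $g_b$. Then $(B\times F,g_B+g_b)$ is expansion supporting.
\end{lemma}

\begin{proof}
Let $K\subset B\times F$ be compact and let $X$ be expanding on its projection to $B$. Then
\[
L_{Y+\varepsilon X}(g_B+g_b)=\varepsilon L_Xg_B+\big(L_Yg_b+\varepsilon\,\partial_Xg_b\big),
\]
where $\partial_X$ is the derivative with respect to the parameter $b$. There are no mixed terms, and both blocks are positive definite on $K$ when $\varepsilon>0$ is small.
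\end{proof}

\begin{theorem}\label{th-groups}
Let $G$ be a simply connected $3$-dimensional Lie group other than $\mathrm{SU}(2)$. Then every left-invariant metric on $G$ is expansion supporting.
\end{theorem}

\begin{proof}
The group $G$ is either a semidirect product $\rr^2\rtimes\rr$ or $\widetilde{\mathrm{SL}}_2(\rr)$; see \cite{MP}. In the first case put $F=\rr^2$. In the second case let $F$ be the solvable factor in the Iwasawa decomposition, namely
\[
F=\{(x,y):y>0\},\qquad(x,y)(x',y')=(x+yx',yy').
\]
In both cases $F$ is a closed subgroup and $F\backslash G$ is diffeomorphic to $\rr$. Since $F$ acts isometrically by left translations, $G\to F\backslash G$ is a Riemannian submersion onto a complete line. Let $\gamma:\rr\to G$ be a unit speed horizontal lift of this line. Through the diffeomorphism $(s,f)\mapsto f\gamma(s)$, the metric of $G$ becomes $ds^2+g_s$ on $\rr\times F$, where each $g_s$ is left-invariant on $F$.

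If $F=\rr^2$, the metric $g_s$ has constant coefficients, and $Y=x\partial_x+y\partial_y$ satisfies $L_Yg_s=2g_s$. In the other case the forms $dx/y$ and $dy/y$ are left-invariant, so that $y^2g_s$ has constant coefficients. Hence $Y=-\partial_y$ satisfies $L_Yg_s=(2/y)g_s$. In both cases Lemma \ref{lem-fibered} applies with $B=\rr$.
\end{proof}

\begin{remark}
There are examples in all dimensions. Lemma \ref{lem-fibered} applies to an arbitrary family of constant metrics on $F=\rr^k$ over a Cartan--Hadamard base. Moreover, every left-invariant metric on a simply connected two-step nilpotent group is expansion supporting. Indeed, if $\mathfrak n$ is its Lie algebra, the automorphisms acting by $e^{t}$ on $[\mathfrak n,\mathfrak n]^\perp$ and by $e^{2t}$ on $[\mathfrak n,\mathfrak n]$ are the flow of an expanding field.
\end{remark}

We close this section by checking that our assumption is strictly weaker than that of \cite{LS2}.

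\begin{proposition}\label{prop-nil}
The manifold $\Nil$ is not convex supporting. Hence neither is any manifold covered by it.
\end{proposition}

\begin{proof}
Write $\zeta=x+iy$. The geodesics of \eqref{nil} are the curves $\gamma$ with $\vartheta(\dot\gamma)=c$ constant and $\ddot\zeta=ic\dot\zeta$. They include the vertical lines, the lines $s\mapsto(se^{i\alpha},z_0)$ and, for real $A$ and $R$, the helices
\begin{equation}\label{helix}
\zeta=A+Re^{is},\qquad z=z_0+\Big(1+\frac{R^2}{2}\Big)s+\frac{AR}{2}\sin s.
\end{equation}
Suppose that $f$ is strictly convex on a cylinder $\{|\zeta|,|z|<L\}$ which contains all the arcs used below. We average $f$ over the compact group of isometries generated by the rotations of $\zeta$ and by $(\zeta,z)\mapsto(\bar\zeta,-z)$. Then $f$ depends only on $|\zeta|$ and $|z|$. By convexity along the two families of lines, it is strictly increasing in both variables.

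Take $A=-R$ and $z_0=-Z$, where $Z=\pi+\pi R^2/2$. For $0\leq s\leq2\pi$ the helix joins $(0,-Z)$ to $(0,Z)$, so $f\leq f(0,Z)$ on this arc. At the first point where $|\zeta|=2R\sin(s/2)$ equals $11$, we have $z+Z=s+R^2(s-\sin s)/2$, which tends to $0$ as $R\to+\infty$. Fixing $R$ large, we deduce that
\[
f\leq f(0,Z)\quad\text{on }\Omega=\{|\zeta|\leq11,\ |z|\leq Z-1\}.
\]
With this value of $Z$, consider now \eqref{helix} with parameters $(A,R,z_0)=(10,1,Z-4)$ and $0\leq s\leq3\pi/2$. Both endpoints lie in $\Omega$, while $z=Z+1+3\pi/4>Z$ at $s=\pi/2$. At this point $f\leq f(0,Z)$ by convexity and $f>f(0,Z)$ by monotonicity, a contradiction.
\end{proof}

\section{Ancient solutions of least entropy}\label{sec-ancient}

In this section $N$ is any complete manifold and $K\subset N$ is a fixed compact set. All maps take values in $K$, and a neighborhood of $K$ is isometrically embedded in a Euclidean space. We shall freely use the following consequence of linear parabolic theory. A bound for $|\nabla u|$ on a parabolic cylinder gives bounds for all the derivatives of a solution $u$ on smaller cylinders with the same top time.

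Let $\HH=\rr^m\times(-\infty,0]$, with the distance $d((x,t),(x',t'))=\max\{|x-x'|,|t-t'|^{1/2}\}$. Let $G_s(x)=(4\pi s)^{-m/2}e^{-|x|^2/4s}$. For a smooth solution $u:\HH\to K$ of $\partial_tu=\tau(u)$, a point $p=(x_0,t_0)\in\HH$ and $s>0$, we set
\[
\Phi_u(p,s)=s\int_{\rr^m}|\nabla u|^2(x,t_0-s)\,G_s(x-x_0)\,dx,\qquad\lambda(u)=\sup_{p,s}\Phi_u(p,s).
\]
We call $\lambda(u)$ the \emph{entropy} of $u$, and we denote by $\AN$ the class of solutions on $\HH$ with bounded gradient and finite entropy. We also put
\[
Z_p=(x-x_0)\cdot\nabla+2(t-t_0)\partial_t,\qquad u^{p,r}(x,t)=u(x_0+rx,t_0+r^2t).
\]
The rescaled map $u^{p,r}$ is again a solution on $\HH$, and $\lambda(u^{p,r})\leq\lambda(u)$. The purpose of the section is to prove the following result.

\begin{theorem}\label{th-structure}
Let $m\geq3$ and assume that $\AN$ contains a nonconstant element. Then at least one of the following exists:
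\begin{enumerate}
\item[(i)] a nonconstant harmonic map $\sph^l\to K$ with $2\leq l\leq m-1$;
\item[(ii)] a nonconstant solution $w:\rr^k\to K$ of \eqref{shrinker}, with $k\leq m$, whose lift to $\tilde N$ has relatively compact range.
\end{enumerate}
\end{theorem}

We first recall Struwe's monotonicity formula, \cite{St}, in a form which needs no pointwise bounds.

\begin{lemma}\label{lem-mono}
If $\Phi_u(p,\cdot)$ is locally bounded then, for $0<s_1<s_2$,
\[
\Phi_u(p,s_2)-\Phi_u(p,s_1)\geq\int_{s_1}^{s_2}\frac1{4s}\int_{\rr^m}|Z_pu|^2(x,t_0-s)\,G_s(x-x_0)\,dx\,ds.
\]
\end{lemma}

\begin{proof}
We may take $p=0$. Let $\eta\in C^\infty_c(\rr^m)$ with $0\leq\eta\leq1$. We use $2s\,\partial_sG_s=-\dive(xG_s)$ and the fact that $\Delta u-\partial_tu$ is normal to $N$. Integrating by parts at time $t=-s$, we get
\begin{align*}
\frac{d}{ds}\Big(s\int\eta^2|\nabla u|^2G_s\Big)
&=\int\Big(\frac{\eta^2}{2s}|Z_0u|^2-2\eta\langle\nabla\eta\cdot\nabla u,Z_0u\rangle+\eta\,(x\cdot\nabla\eta)|\nabla u|^2\Big)G_s\\
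&\geq\frac1{4s}\int\eta^2|Z_0u|^2G_s-\int\big(4s|\nabla\eta|^2+|x||\nabla\eta|\big)|\nabla u|^2G_s.
\end{align*}
Integrate in $s$ and take $\eta(x)=\eta_0(x/R)$, with $\eta_0=1$ on $B_1$. The contribution of the last term vanishes as $R\to+\infty$, by dominated convergence.
\end{proof}

If $\lambda(u)\leq\Lambda$, the choice $p=(y,t+r^2)$, $s=r^2$ gives
\begin{equation}\label{morrey}
\int_{B_r(y)}|\nabla u|^2(x,t)\,dx\leq C_m\Lambda\,r^{m-2}\qquad\text{for }y\in\rr^m,\ 0<r^2\leq-t.
\end{equation}
Conversely, by covering $\rr^m$ with balls of radius $\sqrt s$, we see that \eqref{morrey} implies that the entropy is finite and that
\begin{equation}\label{tail}
s\int_{|x-x_0|>R\sqrt s}|\nabla u|^2(x,t_0-s)\,G_s(x-x_0)\,dx\leq\Lambda\,\epsilon_m(R),
\end{equation}
where $\epsilon_m(R)\to0$ as $R\to+\infty$. Next, we record the usual point selection argument.

\begin{lemma}\label{lem-pick}
Let $u_i$ be solutions on $\HH$ with uniformly bounded entropy, and assume $|\nabla u_i(p_i)|\to+\infty$. Then there are points $q_i$ with $d(p_i,q_i)\to0$ and radii $r_i\to0$ such that a subsequence of $u_i^{q_i,r_i}$ converges in $C^\infty_{\loc}(\HH)$ to a nonconstant element of $\AN$.
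\end{lemma}

\begin{proof}
Let $\delta_i=|\nabla u_i(p_i)|^{-1/2}$ and let $q_i$ maximize $(\delta_i-d(q,p_i))|\nabla u_i(q)|$ over $\HH$. Put $r_i=|\nabla u_i(q_i)|^{-1}$ and $\sigma_i=\delta_i-d(q_i,p_i)$. Then $\sigma_i/r_i\geq1/\delta_i\to+\infty$, and $|\nabla u_i|\leq2/r_i$ within distance $\sigma_i/2$ of $q_i$. Hence a subsequence of the rescaled maps converges to a solution $v$ with $|\nabla v|\leq2$ and $|\nabla v(0)|=1$. Its entropy is finite by Fatou's lemma.
\end{proof}

Until the end of the proof of Theorem \ref{th-structure} we assume that $\AN$ has nonconstant elements, and we define
\[
\theta=\inf\{\lambda(u):u\in\AN\text{ nonconstant}\}.
\]
Then $\theta>0$. Indeed, a nonconstant element of $\AN$ has a rescaling $v$ with $|\nabla v|\leq2$ and $|\nabla v(0)|=1$. By the derivative estimates, $|\nabla v|\geq1/2$ on $B_c\times[-c^2,0]$ for a uniform $c>0$, and this bounds $\Phi_v(0,c^2)$ from below.

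The \emph{regularity scale} of a solution is
\[
\rho_u(p)=\inf_{q\in\HH}\max\{d(p,q),|\nabla u(q)|^{-1}\}.
\]
The function $\min\{\rho_u,1\}$ is $1$-Lipschitz. We call a sequence $\{u_i\}\subset\AN$ \emph{minimal} if $\limsup\lambda(u_i)\leq\theta$ and the functions $\min\{\rho_{u_i},1\}$ converge locally uniformly. The second condition can always be achieved along a subsequence. The closed set
\[
S=\{p\in\HH:\rho_{u_i}(p)\to0\}
\]
is the \emph{blow-up set} of the sequence. It does not change if we pass to a subsequence, and some subsequence converges in $C^\infty_{\loc}(\HH\setminus S)$. The point of minimality is that the sequence is asymptotically self-similar about \emph{every} point of $S$.

\begin{lemma}\label{lem-density}
Let $\{u_i\}$ be minimal and let $p=(x_0,t_0)\in\HH$.
\begin{enumerate}
\item[(a)] If $p\in S$, then $\Phi_{u_i}(p,s)\to\theta$ for every $s>0$, and $Z_pu_i\to0$ in $L^2_{\loc}(\{t<t_0\})$.
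\item[(b)] If $p\notin S$, then $\lim_{s\to0}\limsup_i\Phi_{u_i}(p,s)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $s,\varepsilon>0$ and an arbitrary subsequence. There are $p_i\to p$ with $|\nabla u_i(p_i)|\to+\infty$, so Lemma \ref{lem-pick} yields a nonconstant limit $v\in\AN$. By the definition of $\theta$, some value of $\Phi_v$ exceeds $\theta-\varepsilon$. By Fatou's lemma, along a further subsequence there are $p_i'=(x_i,t_i)\to p$ and $\sigma_i\to0$ with $\Phi_{u_i}(p_i',\sigma_i)>\theta-\varepsilon$.

Let $s_i=s+t_i-t_0$. By Lemma \ref{lem-mono}, $\Phi_{u_i}(p_i',s_i)>\theta-\varepsilon$ for large $i$. Now $\Phi_{u_i}(p_i',s_i)$ and $\Phi_{u_i}(p,s)$ are integrals over the same time slice, and the difference of their kernels tends to $0$ uniformly. By \eqref{morrey} and \eqref{tail}, the difference of the integrals tends to $0$. It follows that $\liminf\Phi_{u_i}(p,s)\geq\theta$ along the whole sequence, while $\limsup\Phi_{u_i}(p,s)\leq\theta$ by minimality. The assertion on $Z_pu_i$ now follows from Lemma \ref{lem-mono}.

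(b) For large $i$ we have $|\nabla u_i|\leq C$ on a fixed neighborhood of $p$. Given $R$, it follows from \eqref{tail} that $\limsup_i\Phi_{u_i}(p,s)\leq C^2s+\theta\epsilon_m(R)$ for all small $s$.
\end{proof}

We call a minimal sequence \emph{static} if $\partial_tu_i\to0$ in $L^2_{\loc}(\{t<0\})$. If $W\subset\rr^m$ is a linear subspace, we call it \emph{$W$-invariant} if $e\cdot\nabla u_i\to0$ in $L^2_{\loc}(\{t<0\})$ for every $e\in W$.

\begin{lemma}\label{lem-invariant}
Let $\{u_i\}$ be a static, $W$-invariant minimal sequence. Along a subsequence, the measures $|\nabla u_i|^2(x,t)\,dx$ converge weakly, for every $t<0$, to a measure $\mu$ independent of $t$. Moreover
\[
S=S_0\times(-\infty,0],\qquad S_0=\Big\{x_0:\ s\int G_s(x-x_0)\,d\mu(x)=\theta\ \text{ for all }s>0\Big\},
\]
and $S_0+W=S_0$.
\end{lemma}

\begin{proof}
For $\varphi\in C^\infty_c(\rr^m)$ and $e\in\rr^m$, every solution satisfies
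\begin{align*}
\frac d{dt}\int\varphi|\nabla u|^2&=-2\int\langle\varphi\,\partial_tu+\nabla\varphi\cdot\nabla u,\partial_tu\rangle,\\
\int(e\cdot\nabla\varphi)|\nabla u|^2&=2\int\langle\varphi\,\partial_tu+\nabla\varphi\cdot\nabla u,e\cdot\nabla u\rangle.
\end{align*}
By \eqref{morrey}, we can assume that the measures converge to some $\mu$ at $t=-1$. Integrating the first identity in time, we obtain convergence to $\mu$ at every $t<0$. Integrating the second one over $[-2,-1]$, we see that $\mu$ is invariant under translations in $W$. Finally, by \eqref{tail},
\[
\Phi_{u_i}((x_0,t_0),s)\to s\int G_s(x-x_0)\,d\mu(x),
\]
and the description of $S$ follows from Lemma \ref{lem-density}.
\end{proof}

\begin{lemma}\label{lem-static}
Let $m\geq3$ and assume that every harmonic map $\sph^l\to K$ with $2\leq l\leq m-1$ is constant. Then every static minimal sequence has empty blow-up set.
\end{lemma}

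\begin{proof}
Suppose that $S\neq\emptyset$. By Lemma \ref{lem-invariant} with $W=\{0\}$, we have $S=S_0\times(-\infty,0]$. After a translation, $0\in S_0$. We apply Lemma \ref{lem-density}(a) at $(x_0,0)$, for $x_0\in S_0$. Since the sequence is static, $(x-x_0)\cdot\nabla u_i\to0$ in $L^2_{\loc}(\{t<0\})$. Therefore $x\cdot\nabla u_i\to0$, and the sequence is $V$-invariant, where $V$ is the linear span of $S_0$. We distinguish two cases.
\smallskip

\emph{Case 1: $\dim V\leq m-3$.} Outside $V\times(-\infty,0]$, a subsequence converges smoothly to a map which does not depend on $t$, is invariant along $V$, and is homogeneous of degree $0$. This map is induced by a harmonic map from the unit sphere of $V^\perp$, hence it is constant. Thus $\mu$ is concentrated on $V$. By \eqref{morrey}, $\mu(B_r(y))\leq Cr^{m-2}$ for all balls, whereas bounded subsets of $V$ are covered by $O(r^{3-m})$ balls of radius $r$. So $\mu=0$, which contradicts $0\in S_0$.
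\smallskip

\emph{Case 2: $\dim V\geq m-2$.} Choose a subspace $W\subset V$ of dimension $m-2$ and write $x=(y,z)\in W\times\rr^2$. Define
\[
F_i(y,t)=\int_{|z|<2}\big(|\nabla_yu_i|^2+|\partial_tu_i|^2\big)\,dz\qquad\text{for }|y|<1,\ -3<t<-1,
\]
and $F_i=0$ elsewhere. Then $F_i\to0$ in $L^1(W\times\rr)$. A parabolic ball of radius $r$ in $W\times\rr$ has measure proportional to $r^m$. By the weak $L^1$ estimate for the corresponding maximal function, there are points $(y_i,t_i)$ with $|y_i|\leq1/2$ and $|t_i+2|\leq1/2$ such that
\begin{equation}\label{maximal}
\sup_{r>0}\ r^{-m}\int_{|y-y_i|<r,\ |t-t_i|<r^2}F_i\longrightarrow0.
\end{equation}

Put $\rho_i(z)=\rho_{u_i}(y_i,z,t_i)$. Since $W\subset S_0$ by Lemma \ref{lem-invariant}, we have $\rho_i(0)\to0$. Let $z_i$ maximize $(1-|z|)/\rho_i(z)$ on the closed unit disc, and let $r_i=\rho_i(z_i)$. Then $(1-|z_i|)/r_i\to+\infty$ and
\begin{equation}\label{slice}
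\rho_i(z)\geq r_i/2\qquad\text{for }|z-z_i|\leq(1-|z_i|)/2.
\end{equation}
Consider $v_i=u_i^{q_i,r_i}$, where $q_i=(y_i,z_i,t_i+9r_i^2)$. Up to a subsequence, $\{v_i\}$ is minimal. Under this rescaling, space-time integrals of $|\nabla_yu_i|^2$ and $|\partial_tu_i|^2$ are multiplied by $r_i^{-m}$ and $r_i^{2-m}$, respectively. Hence, by \eqref{maximal}, the new sequence is static and $W$-invariant.

By \eqref{slice}, the blow-up set of $\{v_i\}$ contains no point of the form $(0,z,-9)$. By Lemma \ref{lem-invariant}, it is therefore empty. So a subsequence converges in $C^\infty_{\loc}(\HH)$ to a harmonic map $v=v(z):\rr^2\to K$, which has finite energy by \eqref{morrey}. By the removable singularity theorem of J. Sacks and K. Uhlenbeck, \cite{SU}, such a map extends to a smooth harmonic map on $\sph^2$. Thus $v$ is constant. On the other hand, since $\rho_i(z_i)=r_i$, we have $|\nabla v_i|\geq1/2$ at some point within distance $2$ of $(0,0,-9)$. This is a contradiction.
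\end{proof}

\begin{proof}[Proof (of Theorem \ref{th-structure})]
We assume that (i) fails and we construct $w$. Choose nonconstant $\hat u_i\in\AN$ with $\lambda(\hat u_i)\to\theta$, and choose $p_i$, $s_i$ with $\Phi_{\hat u_i}(p_i,s_i)\geq\theta-1/i$. Let $u_i$ be the rescaling of $\hat u_i$ at $p_i$ by the factor $\sqrt{is_i}$. By Lemma \ref{lem-mono}, $\Phi_{u_i}(0,s)\geq\theta-1/i$ for all $s\geq1/i$. Up to a subsequence, $\{u_i\}$ is minimal, and $0\in S$ by Lemma \ref{lem-density}(b). In particular $Z_0u_i\to0$ in $L^2_{\loc}(\{t<0\})$.

We claim that $S\subset\{t=0\}$. Suppose that $p=(x_0,t_0)\in S$ with $t_0<0$. Let $Q=B_1(x_0)\times[2t_0,t_0/2]$ and $\varepsilon_i=\int_Q|Z_0u_i|^2$. Choose $r_i\to0$ so slowly that
\[
\rho_{u_i}(p)/r_i\to0,\qquad r_i^{2-m}\varepsilon_i\to0,
\]
and let $v_i=u_i^{q_i,r_i}$ with $q_i=(x_0,t_0+r_i^2)$. Up to a subsequence, $\{v_i\}$ is minimal, and $(0,-1)$ belongs to its blow-up set. On $Q$ we have $|\partial_tu_i|\leq C(|Z_0u_i|+|\nabla u_i|)$. Hence, for every compact $A\subset\{t<0\}$ and for large $i$,
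\[
\int_A|\partial_tv_i|^2\leq Cr_i^{2-m}\varepsilon_i+Cr_i^2\int_A|\nabla v_i|^2.
\]
The right hand side tends to $0$ by \eqref{morrey}. So $\{v_i\}$ is static, contrary to Lemma \ref{lem-static}. This proves the claim.

Write $S=S_0\times\{0\}$ and let $V$ be the span of $S_0$. A subsequence of $u_i$ converges smoothly on $\HH\setminus S$ to a solution $u$. By \eqref{tail} and Lemma \ref{lem-density}(a), $\Phi_u(0,1)=\theta>0$, and $Z_{(x_0,0)}u=0$ for every $x_0\in S_0$. Thus $u(\cdot,-1)$ is nonconstant and invariant along $V$, and $Z_0u=0$. Identify $V^\perp$ with $\rr^k$ and restrict $u$ to
\[
\Omega=\big(\rr^k\times(-\infty,0]\big)\setminus\{0\}.
\]
This set does not meet $S$. The map $w=u(\cdot,-1):\rr^k\to K$ is nonconstant and solves \eqref{shrinker}.

Since $\Omega$ is star-shaped with respect to $(0,-1)$, the map $u|_\Omega$ has a continuous lift $\tilde u:\Omega\to\tilde N$. As $Z_0u=0$, the map $u$ is constant along each curve $r\mapsto(rx,r^2t)$, and then so is $\tilde u$. Therefore the range of $\tilde u$ is the image of the compact set $\{|x|^2+|t|=1\}\cap\Omega$. This proves (ii).
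\end{proof}

\begin{corollary}\label{cor-liouville}
Assume that $\tilde N$ is expansion supporting. Then, in every dimension, all the elements of $\AN$ are constant. Moreover, every quasi-harmonic sphere in $N$ with relatively compact range is constant.
\end{corollary}

\begin{proof}
Adding dummy variables does not change the entropy, so we may suppose $m\geq3$. The maps in Theorem \ref{th-structure} lift to $\tilde N$ with relatively compact range. They are excluded by Lemma \ref{lem-bounded}, with $\phi=0$ in case (i) and $\phi=|x|^2/4$ in case (ii). This proves the first assertion.

Let $w:\rr^m\to K$ be a quasi-harmonic sphere, and let $u(x,t)=w(x/\sqrt{1-t})$ on $\HH$. Given $p=(x_0,t_0)$ and $s>0$, put $b=1-t_0$, $\sigma=s/(s+b)$ and $a=x_0/\sqrt{s+b}$. A change of variables gives the first formula below, and completing the square gives the second:
\[
\Phi_u(p,s)=\sigma\int|\nabla w|^2(y)\,G_\sigma(y-a)\,dy,\qquad G_\sigma(y-a)\leq\sigma^{-m/2}e^{|x_0|^2/4b}\,G_1(y).
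\]
Hence $\Phi_u(p,\cdot)$ is locally bounded and tends to $\int|\nabla w|^2G_1$ as $s\to+\infty$. By Lemma \ref{lem-mono}, $\lambda(u)\leq\int|\nabla w|^2G_1<+\infty$. If $|\nabla u|$ were unbounded, Lemma \ref{lem-pick} would give a nonconstant element of $\AN$. So $u\in\AN$, and $u$ is constant.
\end{proof}

\section{A quasi-harmonic sphere in a glued convex target}

This section is devoted to Theorem \ref{th-example}. We start from an explicit solution of \eqref{shrinker} whose range is a $3$-dimensional disc. We place this disc in a distance sphere of $\rr^9$, and we let the convexity of the distance spheres degenerate only along the disc. This traps every harmonic map from a closed manifold inside the disc, where the second fundamental form will force it to be constant. The device of prescribing an explicit profile and solving for a rotationally symmetric target was used by I. Glogi\'c, S. Kistner and B. Sch\"orkhuber, \cite{GKS}.

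\begin{lemma}\label{lem-profile}
The formula
\[
h_0=|dy|^2+\Big(\frac{|y|^2}2-\frac{11}8\Big)\big(|y|^2|dy|^2-(y\cdot dy)^2\big)
\]
defines a smooth metric on $\rr^3$, and $w(x)=x/\sqrt{1+|x|^2}$ is a quasi-harmonic sphere in $(\rr^3,h_0)$.
\end{lemma}

\begin{proof}
With $\varphi=|y|$ we have $h_0=d\varphi^2+f(\varphi)g_{\sph^2}$, where $f=\varphi^2(1-\frac{11}8\varphi^2+\frac12\varphi^4)$. The last factor is positive because $(11/8)^2<2$. For a map $R\omega\mapsto\varphi(R)\omega$, with $\omega\in\sph^2$, equation \eqref{shrinker} reads
\[
R^2\varphi''+2R\varphi'-\tfrac12R^3\varphi'=f'(\varphi).
\]
If $\varphi=R/\sqrt{1+R^2}$, then $R\varphi'=\varphi(1-\varphi^2)$, $R^2\varphi''=-3\varphi^3(1-\varphi^2)$ and $R^3\varphi'=\varphi^3$. Both sides are thus equal to $2\varphi-\frac{11}2\varphi^3+3\varphi^5$. Finally, $|\nabla w|$ is bounded.
\end{proof}

Let $D\subset\rr^3$ be the closed unit ball. The map $w$ is a diffeomorphism onto the interior of $D$. Put
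\[
\psi(y)=1-|y|^2,\qquad a(y)=(I-y\otimes y)^2,
\]
and regard $a$ as a symmetric contravariant tensor on $\rr^3$. It vanishes nowhere. At $y=w(x)$ we have $dw=\sqrt\psi\,(I-y\otimes y)$, so that
\begin{equation}\label{push}
\sum_j\partial_jw\otimes\partial_jw=(\psi a)\circ w.
\end{equation}
The symmetric bilinear forms which annihilate $a$ make up a vector bundle of rank $5$ over $\rr^3$. Let $B_1,\dots,B_5$ be a global frame of this bundle. Near $D\times\{0\}\subset\rr^3\times\rr^5$, the expression
\[
\gamma=h_0-2\sum_{j=1}^5s_jB_j+\sum_{j=1}^5ds_j^2
\]
is a Riemannian metric. We regard $\rr^8$ as a chart of $\sph^8$, and we extend $\gamma$ from a smaller neighborhood of $D=D\times\{0\}$ to a metric on $\sph^8$. Let $\Sigma$ be a slightly larger open ball containing $D$ in $\rr^3\times\{0\}$. Then $\Sigma$ has induced metric $h_0$ and second fundamental form $\sum_jB_j\partial_{s_j}$.

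Choose smooth functions $\chi,\eta\geq0$ on $\sph^8$ such that $\chi^{-1}(0)=D$, while $\eta$ is supported in the chart and equals $1$ near $D$. Define
\[
\kappa=\chi\gamma+\eta\sum_jds_j^2.
\]
This form is nonnegative. It is positive definite outside $D$, and its kernel at a point of $D$ is the tangent space of $\Sigma$. The next lemma is obtained by the monotone interpolation of \cite{PV}.

\begin{lemma}\label{lem-glue}
There is a smooth metric $h=dr^2+g_r$ on $\rr^9$, Euclidean near the origin and outside a compact set, such that $\partial_rg_r$ is positive definite for $0<r\neq1$, and such that $g_r=\gamma$ and $\partial_rg_r=\kappa$ at $r=1$.
\end{lemma}

\begin{proof}
For small $\delta>0$, the forms $\gamma_r=\gamma+(r-1)\kappa+(r-1)^3\gamma$ are metrics when $|r-1|\leq2\delta$. Their derivative $\kappa+3(r-1)^2\gamma$ is positive definite for $r\neq1$. Choose smooth positive functions $\sigma_-$ on $(0,1]$ and $\sigma_+$ on $[1,+\infty)$, both with positive derivative, such that
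\begin{align*}
&\sigma_-(r)=r\ \text{ near }0,&&\sigma_-^2g_{\sph^8}\leq\gamma_r\ \text{ on }[1-2\delta,1-\delta],\\
&\sigma_+(r)=r\ \text{ for large }r,&&\sigma_+^2g_{\sph^8}\geq\gamma_r\ \text{ on }[1+\delta,1+2\delta].
\end{align*}
We let $g_r$ be $\sigma_-^2g_{\sph^8}$ for $r\leq1-2\delta$, $\gamma_r$ for $|r-1|\leq\delta$, and $\sigma_+^2g_{\sph^8}$ for $r\geq1+2\delta$. On each of the two remaining intervals we have to pass from a family $P_r$ to a family $Q_r\geq P_r$, both with positive definite derivative. We use $(1-\alpha)P_r+\alpha Q_r$, where $\alpha(r)$ is a nondecreasing cut-off going from $0$ to $1$. The derivative of this family is
\[
(1-\alpha)\partial_rP_r+\alpha\,\partial_rQ_r+\alpha'(Q_r-P_r)>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof (of Theorem \ref{th-example})]
Let $h$ be as in Lemma \ref{lem-glue}, and regard $D\subset\Sigma$ as subsets of $\{r=1\}$. The function $r$ is the distance from the origin, and
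\[
\Hess r^2=2\,dr^2+r\,\partial_rg_r\geq0.
\]
This proves (a), and shows that $\Hess r^2$ is positive definite outside $D$. The second fundamental form of $\Sigma$ in $(\rr^9,h)$ is $\sum_jB_j\partial_{s_j}-\frac12\kappa\,\partial_r$, and its last term vanishes at the points of $D$. By \eqref{push}, the tension field of $w$ in $(\rr^9,h)$ coincides with its tension field in $(\Sigma,h_0)$. So (c) follows from Lemma \ref{lem-profile}.

To prove (b), suppose that $v:M\to(\rr^9,h)$ is harmonic and nonconstant, with $M$ closed. The function $\Delta(r^2\circ v)=\operatorname{tr}\Hess r^2(dv,dv)$ is nonnegative and has zero integral, hence it vanishes. Thus $dv=0$ on the open set $\{v\notin D\}$. A component of this set would be closed as well, and $v$ would be constant. Therefore $v(M)\subset D$.

Let $q=\sum_jdv(e_j)\otimes dv(e_j)$, where $\{e_j\}$ is an orthonormal frame. The tangential part of $\tau(v)=0$ says that $v$ is harmonic into $(\Sigma,h_0)$. The normal part says that all the $B_j$ annihilate $q$. Hence $q=\beta\,(a\circ v)$ for a smooth function $\beta\geq0$ on $M$, and $\beta\not\equiv0$. Let $\mathcal LF$ denote the contraction of $a$ with $\Hess_{h_0}F$. The composition formula gives
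\begin{equation}\label{L}
\Delta_M(F\circ v)=\beta\,(\mathcal LF)\circ v,\qquad\big(\Delta-\tfrac12x\cdot\nabla\big)(F\circ w)=(\psi\,\mathcal LF)\circ w.
\end{equation}
Moreover $a(d\psi,d\psi)=4|y|^2\psi^2$, so that $|d(\psi\circ v)|\leq2\sqrt\beta\,(\psi\circ v)$. By Gronwall's lemma, either $\psi\circ v\equiv0$ or $\psi\circ v>0$ everywhere.

Since $\psi\circ w=(1+|x|^2)^{-1}$, the second identity in \eqref{L} gives $\mathcal L\psi=1+\psi-8\psi^2$ in the interior of $D$, hence on $D$. If $\psi\circ v\equiv0$, the first identity then yields $\beta\equiv0$, which is excluded. So $v(M)$ is a compact subset of the interior of $D$. There we define $F$ by $F\circ w=e^{Ax_1}$. Then
\[
(\psi\,\mathcal LF)\circ w=(A^2-Ax_1/2)e^{Ax_1},
\]
so $\mathcal LF>0$ on $v(M)$ if $A$ is large. Integrating the first identity in \eqref{L} over $M$, we get again $\beta\equiv0$. This contradiction proves (b).
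\end{proof}

\section{Proof of the main theorem}

We need one more known result, namely the monotonicity formula on a curved domain, in the form given by R. Hamilton, \cite{Ha}. Let $u$ be a smooth solution of \eqref{flow} on $M\times[0,T')$, with $T'\leq1$. Let $k$ be a positive solution of the backward heat equation on this set, with $\int_Mk=1$. Then $z(t)=(T'-t)\int_M|du|^2k$ satisfies
\begin{equation}\label{hamilton}
z(t)\leq C\,z(0)+C\,E(u_0)\qquad\text{for }0\leq t<T',
\end{equation}
where $C$ depends only on $M$.

\begin{proof}[Proof (of Theorem \ref{main})]
Fix $E_0>0$ and $0<\delta\leq1$. We claim that all smooth solutions $u:M\times[0,\delta]\to K$ with initial energy at most $E_0$ satisfy a common bound for $|du|(\cdot,\delta)$.

Let $t\geq0$ and $r>0$ be such that $T'=t+r^2\in[\delta/2,\delta]$. We apply \eqref{hamilton} with the backward heat kernel $k$ having pole at $(y,T')$. This kernel is bounded above by a constant $C(M,\delta)$ at time $0$, and it is bounded below by $c(M)r^{-m}$ on $B_r(y)$ at time $t$. Hence
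\begin{equation}\label{morreyM}
\int_{B_r(y)}|du|^2(\cdot,t)\leq C(M,\delta)\,E_0\,r^{m-2}.
\end{equation}
Suppose that the claim fails along a sequence $u_i$. Let $(x_i,t_i)$ maximize $(t-\delta/2)|du_i|^2$ on $M\times[\delta/2,\delta]$, and put $r_i=|du_i|(x_i,t_i)^{-1}$. Then $(t_i-\delta/2)/r_i^2\to+\infty$, and
\[
|du_i|\leq2/r_i\qquad\text{on }M\times[(t_i+\delta/2)/2,\,t_i].
\]
Identify $T_{x_i}M$ isometrically with $\rr^m$ and consider
\[
v_i(x,t)=u_i\big(\exp_{x_i}(r_ix),\,t_i+r_i^2t\big).
\]
These maps solve the flow for domain metrics which converge smoothly to the Euclidean one. A subsequence converges in $C^\infty_{\loc}(\HH)$ to a solution $v:\HH\to K$ with $|\nabla v|\leq2$ and $|\nabla v(0)|=1$. The estimate \eqref{morreyM} is scale invariant, so $v$ satisfies \eqref{morrey} for some $\Lambda$. Thus $v$ is a nonconstant element of $\AN$. This contradicts Corollary \ref{cor-liouville} and proves the claim.

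Now let $u$ be the maximal solution. Since its energy does not increase, the claim applies on each interval $[t-\delta,t]\subset[0,T)$. This gives the stated bound on $M\times[\delta,T)$, and then bounds for all the derivatives of $u$ away from $t=0$. If $T$ were finite, we could take $\delta<T$, extend $u$ smoothly to time $T$ and restart the flow. So $T=+\infty$.

Finally, $\int_0^\infty\int_M|\tau(u)|^2\leq E(u_0)$. Hence $\tau(u(\cdot,t_j))\to0$ in $L^2$ for some $t_j\to+\infty$. A subsequence of $u(\cdot,t_j)$ converges smoothly, and its limit is harmonic and homotopic to $u_0$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{th-three})]
The universal cover of a complete locally homogeneous manifold is homogeneous, \cite{Si}. A simply connected homogeneous $3$-manifold is isometric either to the product of a round $2$-sphere with $\rr$ or to a Lie group with a left-invariant metric; see \cite{MP}. If $N$ is aspherical, then $\tilde N$ is neither $\sph^2\times\rr$ nor $\mathrm{SU}(2)$, and Theorems \ref{th-groups} and \ref{main} apply.

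The other $3$-dimensional simply connected groups are contractible. So, if $N$ is not aspherical, $\tilde N$ is one of these two spaces and $\pi_3(N)\neq0$. Precomposing a homotopically nontrivial smooth map $\sph^3\to N$ with conformal dilations, we obtain maps of arbitrarily small energy in its homotopy class. By \cite{CD}, if the domain has dimension at least $3$ and the infimum of the energy in a nontrivial class is zero, then the flow blows up in finite time from every map of sufficiently small energy in that class.
\end{proof}

\begin{remark}
Two questions are not answered here. First, by Theorem \ref{th-three}, geometrization and the theorem of B. Leeb, \cite{Le}, every closed orientable aspherical $3$-manifold has a metric to which Theorem \ref{main} applies, with the possible exception of the non-geometric graph manifolds which admit no metric of non-positive curvature. We do not know what happens for the latter. Second, the target in Theorem \ref{th-example} is not compact, and the singular solution is defined on $\rr^3$. We do not know whether a manifold with properties (b) and (c) can cover a closed manifold.
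\end{remark}

\appendix
\section{Comparison with the known results}\label{app}

Let $N$ be closed. The earlier extensions of the Eells--Sampson theorem by convex functions differ in the behavior at infinity that they require.
\smallskip

\noindent(i) Ding and Lin, \cite{DL}, assumed that $\tilde N$ has a strictly convex function of quadratic growth. In non-positive curvature the squared distance is such a function.
\smallskip

\noindent(ii) After the problem had been reduced in \cite{LW} to Liouville theorems, J. Li and X. Zhu, \cite{LZ}, allowed polynomial growth. The lift of a quasi-harmonic sphere is not known a priori to be bounded. They estimate it through the John--Nirenberg inequality, and the growth assumption makes its composition with the convex function integrable. J. Li and Y. Yang, \cite{LY}, gave a proof by Moser iteration. In \cite{LS1}, Li and Sun reached the growth $\exp(\frac14d^{2/m})$, where $d$ is the distance from a fixed point and $m$ is the dimension of the domain.
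\smallskip

\noindent(iii) In \cite{LS2}, Li and Sun removed all growth assumptions. They proved that a manifold with a convex supporting Riemannian covering has no nonconstant quasi-harmonic sphere with relatively compact range. Combined with \cite{Go,LW,LZ}, this gives global existence and subconvergence when $\tilde N$ is convex supporting. That case of Theorem \ref{main} and of Corollary \ref{cor-liouville} should therefore be credited to them, although our proof does not rely on their result.
\smallskip

By Proposition \ref{prop-nil}, none of these theorems applies to a closed quotient of $\Nil$. In the opposite direction, Theorem \ref{th-example} shows that strict convexity in \cite{LS2}, and strict expansion in Corollary \ref{cor-liouville}, cannot be relaxed to the corresponding weak inequalities. This remains true if one also assumes that all harmonic maps from closed manifolds are constant.

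\end{document}
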